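\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uB}{\Gamma^\infty}
\newcommand{\ctbl}{\wp_{\omega_1}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\Sealing}{\mathsf{Sealing}}
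\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\rng}{rng}

\begin{document}
\title{A generic absoluteness theorem for Chang models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\uB$ for the collection of universally Baire sets of reals. Let $\Ch$ be the least inner model that contains $\uB$, is closed under countable sequences, and is amenable to the club filters on all sets $\ctbl(Z)$.

Assume that $\kappa$ is supercompact and that there is a proper class of Woodin cardinals. We prove that once $2^\kappa$ is countable, set forcing does not change the theory of $\Ch$, even with universally Baire parameters, and $\Ch$ satisfies $\AD^++\AD_\bR+{}$``$\omega_1$ is supercompact''. The model has the same theory after the L\'evy collapse of $\kappa$. This gives the generic absoluteness theorem proposed by M\"uller and Sargsyan, and it proves their conjecture on determinacy in the Chang model over $\uB$.

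From the same hypothesis we obtain the Sealing Theorem for the club filter on $\ctbl(\uB)$, which they derived from an elementarily huge cardinal, and $\Sealing$ for the uB-powerset, which answers one of their questions.
\end{abstract}
\maketitle

\section{Introduction}

How much can be added to the universally Baire sets before determinacy or generic absoluteness is lost? The question matters for the program of forcing strong fragments of Martin's Maximum over models of determinacy, because the ground models used there are Chang models with substantial structure above $\Theta$ (see \cite{BLS}). Our starting point is the following three theorems. We write $\uB$ for the collection of universally Baire sets of reals \cite{FMW}, $\uB_h$ and $\bR_h$ for the universally Baire sets and the reals of $V[h]$, and $A_h$ for the interpretation of $A\in\uB$ in $V[h]$. All generics are set generics.

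\begin{theorem}[Woodin, see {\cite{La} and \cite[Theorem 1.9]{MS}}]\label{thm:w1}
Assume that $\kappa$ is supercompact and that there is a proper class of Woodin cardinals. Then $\Col(\omega,2^\kappa)$ forces $\Sealing$.
\end{theorem}

Here $\Sealing$ asserts that for all consecutive generics $h,h'$, the model $L(\uB_h,\bR_h)$ satisfies $\AD^+$, has $\uB_h$ as its sets of reals, and embeds elementarily into $L(\uB_{h*h'},\bR_{h*h'})$ by a map that extends $A\mapsto A_{h'}$.

\begin{theorem}[Woodin, \cite{La,Wo}]\label{thm:w2}
Assume that there is a proper class of Woodin limits of Woodin cardinals. Then forcing does not change the theory of $L(\Ord^\omega)$. Moreover, the extension of $L(\Ord^\omega)$ by the club filters on the sets $\ctbl(\alpha^\omega)$ satisfies $\AD^++{}$``$\omega_1$ is supercompact''.
\end{theorem}

M\"uller and Sargsyan \cite{MS} proposed to combine these results in a theorem about
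\begin{equation}\label{eq:model}
L(\Ord^\omega,\uB,\bR)[(\mu_\alpha:\alpha\in\Ord)],
\end{equation}
where $\mu_\alpha$ is the club filter on $\ctbl(\alpha)$. They treated two smaller models. One is built from the club filter $\cC^\infty$ on $\ctbl(\uB)$, and the other from the uB-powerset $\cA^\infty$ (see Subsection \ref{sub:ubp}).

\begin{theorem}[M\"uller--Sargsyan, {\cite[Theorems 1.19 and 1.30]{MS}}]\label{thm:ms}\leavevmode
\begin{enumerate}
\item If $\kappa$ is elementarily huge and there is a proper class of Woodin cardinals, then after a sufficiently large collapse the analogue of $\Sealing$ holds for $L(\uB,\bR)[\cC^\infty]$.
\item If $\kappa$ is supercompact and there is a proper class of inaccessible limits of Woodin cardinals, then after collapsing $2^{2^\kappa}$ the analogue of $\Sealing$ holds for $L(\cA^\infty)$, restricted to those $h'$ that make $(2^{2^\omega})^{V[h]}$ countable.
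\end{enumerate}
\end{theorem}

Chang models over derived models are also known to satisfy determinacy when the universe is a hod mouse \cite{Sa,GMS,BLS}. Theorem \ref{thm:ms} leaves the following questions about what large cardinals alone can do.
\begin{description}
\item[(Q1)] After collapsing a supercompact cardinal, is the theory of the model \eqref{eq:model} generically absolute?
\item[(Q2)] Does the model \eqref{eq:model} satisfy $\AD^+$ after the L\'evy collapse of a supercompact cardinal? This is \cite[Conjecture 1.27]{MS}.
\item[(Q3)] Can the restriction on $h'$ in Theorem \ref{thm:ms}(2) be removed? This is \cite[Question 1.20]{MS}.
\end{description}

\subsection{Main results}
We answer all three questions positively, using only the hypothesis of Theorem \ref{thm:w1}. The first theorem concerns a model $\Ch$ in which \eqref{eq:model} is a definable inner model (see Definition \ref{def:ch}). It is proved in Section \ref{sec:A}.

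\begin{theorem}\label{thm:A}
Assume that $\kappa$ is supercompact and that there is a proper class of Woodin cardinals. Let $h$ be a $V$-generic such that $(2^\kappa)^V$ is countable in $V[h]$.
\begin{enumerate}
\item In $V[h]$, the club filters measure $\Ch$, $\wp(\bR)\cap\Ch=\uB$, and
\[\Ch\models\mathsf{DC}+\AD^++\AD_\bR+\text{``$\omega_1$ is supercompact''}.\]
\item For every $V[h]$-generic $h'$, every $A\in\uB_h$ and every formula $\varphi$,
\[\Ch^{V[h]}\models\varphi[A]\iff\Ch^{V[h*h']}\models\varphi[A_{h'}].\]
\item If $H\subseteq\Col(\omega,{<}\kappa)$ is $V$-generic, then the conclusion of \textup{(1)} holds in $V[H]$, and $\Ch^{V[H]}$ is elementarily equivalent to $\Ch^{V[h]}$.
\end{enumerate}
\end{theorem}

The same argument removes the huge cardinal from Theorem \ref{thm:ms}(1).

\begin{theorem}\label{thm:B}
Under the hypothesis of Theorem \ref{thm:A}, for every $V[h]$-generic $h'$ there is in $V[h*h']$ an elementary embedding
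\[\pi:L(\uB_h,\bR_h)[\cC^\infty_h]\to L(\uB_{h*h'},\bR_{h*h'})[\cC^\infty_{h*h'}]\]
that preserves the predicate for the club filter and extends $A\mapsto A_{h'}$. Both models satisfy $\AD^+$, and their sets of reals are the universally Baire sets.
\end{theorem}

The third theorem answers (Q3) and also weakens the hypotheses of Theorem \ref{thm:ms}(2). It is proved in Section \ref{sec:C}.

\begin{theorem}\label{thm:C}
Under the hypothesis of Theorem \ref{thm:A}, $L(\cA^\infty_h)$ satisfies $\AD^+$ and has $\uB_h$ as its sets of reals. For every $V[h]$-generic $h'$ there is in $V[h*h']$ an elementary embedding $\pi:L(\cA^\infty_h)\to L(\cA^\infty_{h*h'})$ that extends $A\mapsto A_{h'}$.
\end{theorem}

Section \ref{sec:prelim} collects background. Sections \ref{sec:stat} and \ref{sec:pos} prove two general theorems on the stationary tower at a supercompact cardinal. Section \ref{sec:catch} shows how the countability of $2^\kappa$ makes them applicable to $\uB$.

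\subsection{The Chang model over $\uB$}
Let $\cC(Z)$ be the club filter on $\ctbl(Z)$, and let $\cC$ be the binary predicate ``$S\in\cC(Z)$''. We say that \emph{the club filters measure} a class $N$ if whenever $Z,S\in N$ and $S\subseteq\ctbl(Z)$, the set $S$ contains a club or is disjoint from one.

\begin{definition}\label{def:ch}
Let $\Ch_0=\HC\cup\uB$. Let $\Ch_{\alpha+1}$ consist of the countable subsets of $\Ch_\alpha$ and the subsets definable with parameters over $(\Ch_\alpha,\in,\cC)$. Take unions at limits, and put $\Ch=\bigcup_\alpha\Ch_\alpha$. The language of $\Ch$ has symbols for $\in$, $\cC$ and $\uB$.
\end{definition}

As usual, $\Ch$ satisfies $\ZF+\mathsf{DC}$ in this language. The model \eqref{eq:model} is defined in $\Ch$ by a fixed formula, and so is its variant that uses the filters $\cC(\alpha^\omega)$. Both contain $\uB$. Hence Theorem \ref{thm:A}, together with Theorem \ref{thm:msw}(2) below, answers (Q1) and (Q2).

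Like Woodin's proof for $L(\Ord^\omega)$ in \cite[\S3.1]{La}, and like the derivation of $\Sealing$ from Tower Sealing in \cite{ST}, our proof compares a stationary tower embedding $j_G$ with the symmetric L\'evy collapse $V(\bR^*)$ that has the same reals. There are two obstacles. The tower extension and the L\'evy extension might disagree about clubs, and a set of reals in $\Ch$ is defined from a sequence of ordinals, which $j_G$ moves. We handle both by showing that a set whose $j_G$-image lies in $V(\bR^*)$ is well behaved, however it was defined. Such a subset of $\ctbl(Z)$ is measured by the club filter (Theorem \ref{thm:transfer}), and such a set of reals is universally Baire (Theorem \ref{thm:ub}).

\subsection{The uB-powerset}\label{sub:ubp}
For a countable $\sigma\subseteq\uB$ let $\bR_\sigma=\{x:\{x\}\in\sigma\}$. Let $\cA(\sigma)$ be the collection of those subsets of $\{B\cap\bR_\sigma:B\in\sigma\}$ that are ordinal definable in $L(\uB,\bR)$ from $\sigma$ and members of $\sigma$. The \emph{uB-powerset} of \cite{MS} is
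\[\cA^\infty=\cA(\{A_k:A\in\uB\})^{V[k]},\]
where $k$ is generic for a collapse that makes $\uB$ countable. Under $\Sealing$ it belongs to $V$ and does not depend on $k$ \cite[Lemma 1.16]{MS}. Subscripts on $\cA^\infty$ and $\cC^\infty$ indicate the extension in which they are computed.

Koschat, M\"uller and Sargsyan have reported work on Chang-type models and on the cofinality of the uB-powerset \cite{Ko,Mu}. We have not seen a full account of that work, and it may overlap with ours, in particular with Theorem \ref{thm:C}.

\subsection{More on $\Sealing$}
For the whole of $\Ch$ we prove invariance of the theory, but we do not construct an embedding as in Theorems \ref{thm:B} and \ref{thm:C}. Corollary \ref{cor:levels} gives one on each level of $\Ch$ that $h'$ makes countable. We leave the general case open.

\begin{question}
In the situation of Theorem \ref{thm:A}(2), is there always an elementary embedding $\Ch^{V[h]}\to\Ch^{V[h*h']}$ in $V[h*h']$ that extends $A\mapsto A_{h'}$?
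\end{question}

\section{Preliminaries, notation and conventions}\label{sec:prelim}

We assume throughout that there is a proper class of Woodin cardinals. Assertions of elementarity for proper classes are schemes.

\subsection{Universally Baire sets}
A set $\cU\subseteq\nu^\omega$ is \emph{$\chi$-uB} if there are trees $T_0,T_1$ on $\nu\times\Ord$ with $p[T_0]=\cU$ whose projections are complementary in every extension by a poset of size at most $\chi$. It is \emph{uB} if this holds for all $\chi$. If $\eta>\nu$ is supercompact, it suffices to check $\chi<\eta$, since $V_\eta\prec_{\Sigma_2}V$. The interpretation $\cU_h$ is $p[T_0]^{V[h]}$ for any suitable pair of trees.

An elementary embedding carries branches to branches, and disjointness of projections is absolute. So if $i$ is an elementary embedding between transitive models and $T_0,T_1$ in its domain have disjoint projections, then in any outer model
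\begin{equation}\label{eq:tree}
d\in p[T_0]\cup p[T_1]\ \Longrightarrow\ \bigl(d\in p[T_0]\iff i\circ d\in p[i(T_0)]\bigr).
\end{equation}

\begin{theorem}[Martin, Steel, Woodin; see \cite{La,St09}]\label{thm:msw}\leavevmode
\begin{enumerate}
\item A set of reals is uB if and only if it is $\chi$-homogeneously Suslin for all $\chi$.
\item Every $A\in\uB$ has a scale in $\uB$, and $L(A,\bR)\models\AD^+$. Consequently, an inner model of $\ZF$ whose sets of reals are exactly the members of $\uB$ satisfies $\AD^++\AD_\bR$.
\end{enumerate}
\end{theorem}

For $\cU\subseteq\nu^\omega$ and $e:\omega^{<\omega}\to\nu$, put $e^{-1}\cU=\{x\in\bR:(e(x\rest n):n<\omega)\in\cU\}$. If $\cU$ is uB, then so is $e^{-1}\cU$.

\begin{lemma}\label{lem:univ}
For every poset $\bP$ there is a uB set $\cU\subseteq\nu^\omega$, for some $\nu$, such that $\uB_h=\{e^{-1}\cU_h:e\in V[h]\}$ for all generic $h\subseteq\bP$.
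\end{lemma}
\begin{proof}
Let $\nu$ be an infinite cardinal that bounds $|\bP|$ and the number of nice names for sets of reals. Let $\chi>\nu$ be inaccessible. For each such name, choose a name for a $\chi$-complete homogeneity system that represents the set if it is uB. By the L\'evy--Solovay theorem, the measures in these systems are generated by measures in $V$. At most $\nu$ of the latter can occur, say $(\mu_i:i<\nu)$. Let $\cU^\chi$ be the set of $d\in\nu^\omega$ such that $(\mu_{d(n)}:n<\omega)$ is a well-founded tower.

Since $\nu^\omega<\chi$, there are $B_i\in\mu_i$ such that whenever $d$ gives an ill-founded tower, no $f$ satisfies $f\rest n\in B_{d(n)}$ for all $n$. Let $T_0$ search for a tower $d$ together with such an $f$. Let $T_1$ search for $d$ together with a witness that $d$ is not a tower or that its direct limit is ill-founded. The projections are disjoint. In an extension by a poset of size less than $\chi$, a well-founded tower is countably complete and so lies in $p[T_0]$. Every other $d$ lies in $p[T_1]$, because the ultrapower maps act on the ordinals as they do in $V$. Now take a set $\cU$ that equals $\cU^\chi$ for a proper class of $\chi$.
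\end{proof}

\subsection{Hulls}
Let $\theta$ be inaccessible and $X\prec V_\theta$. We write $M_X$ for the transitive collapse of $X$ and use bars for images under the collapse. If $y$ is a subset of a member of $X$, then
\[X(y)=\{f(\vec b):f\in X,\ \vec b\in y^{<\omega}\}\prec V_\theta.\]
We write $X\sqsubseteq_\beta X'$ if $X\subseteq X'$ and $X\cap V_\beta=X'\cap V_\beta$. If $\eta\in X$ is inaccessible, $U\in X$ is an $\eta$-complete ultrafilter and $s\in\bigcap(U\cap X)$, then
\begin{equation}\label{eq:end}
X\sqsubseteq_\beta X(\{s\})\quad\text{for all }\beta\in X\cap\eta.
\end{equation}
If $X$ is countable, even in an extension by a poset in $V_\eta$, then $U$-almost every $s$ qualifies.

The next lemma combines Neeman's genericity iteration \cite{Ne}, performed above $\bar\beta$, with the Martin--Steel theorem on realizable branches \cite{MaSt}. For realizations into a ground model see \cite[Lemma 5.7]{MS}. The set $X'$ is the range of the realization map.

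\begin{lemma}[Neeman, Martin--Steel]\label{lem:neeman}
Work in an extension of $V$ by a poset in $V_\beta$. Let $X\prec V_\theta$ be countable, let $\beta<\delta$ be in $X$ with $\delta$ Woodin, and let $x$ be a real. Then there is a countable $X'\prec V_\theta$ such that $X\sqsubseteq_\beta X'$ and $x$ belongs to a $\Col(\omega,\bar\delta)$-generic extension of $M_{X'}$.
\end{lemma}

\subsection{The L\'evy collapse}
Let $\gamma=|V_\gamma|$ be uncountable. A set $R$ of reals in a generic extension is \emph{$\gamma$-symmetric} if each $x\in R$ is generic over $V$ for a poset in $V_\gamma$, $\bR\cap V[x,y]\subseteq R$ for all $x,y\in R$, and each $\beta<\gamma$ is countable in $V[x]$ for some $x\in R$. By \cite[Lemma 3.1.5]{La}, a further extension then contains a $V$-generic $H\subseteq\Col(\omega,{<}\gamma)$ such that $R$ equals $\bR^*_H=\bigcup_{\beta<\gamma}\bR\cap V[H\rest\beta]$. We say that $H$ \emph{produces} $R$.

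Let $\eta$ be inaccessible, let $\bR^*$ be $\eta$-symmetric, and let $H$ produce $\bR^*$. The following facts are standard. The model $V(\bR^*)$ is closed under countable sequences in $V[H]$. Each of its elements is definable in it from a real and members of $V$, and each nonempty element is there a surjective image of some $V_\alpha\times\bR^*$. A subset of $V(\bR^*)$ that is definable in $V[H]$ from such parameters belongs to $V(\bR^*)$ and does not depend on $H$. For $\beta<\eta$, every $V$-generic $g\subseteq\Col(\omega,{<}\beta)$ in $V(\bR^*)$ extends to a generic that produces $\bR^*$. All of this remains true over $V[r]$, for $r\in\bR^*$.

\begin{lemma}\label{lem:homog}
Let $r\in\bR^*$ and let $\Phi$ be a formula with parameters in $V\cup\{r\}$. There is a set $E\subseteq\eta$ in $V[r]$ such that whenever $\gamma<\eta$ and $R\ni r$ is $\gamma$-symmetric and countable in $V(\bR^*)$,
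\[V(\bR^*)\models\Phi(\gamma,R)\iff\gamma\in E.\]
\end{lemma}
\begin{proof}
Some $V[r]$-generic on $\Col(\omega,{<}\gamma)$ produces $R$. By $\Sigma^1_1$-absoluteness there is one in $V(\bR^*)$, and it extends to a $V[r]$-generic that produces $\bR^*$. The names for $\bR^*_{\dot H}$ and $\bR^*_{\dot H\rest\gamma}$ are invariant under the coordinatewise automorphisms of the collapse. So over $V[r]$ the empty condition decides whether $\Phi(\gamma,\bR^*_{\dot H\rest\gamma})$ holds in $V(\bR^*_{\dot H})$. Let $E$ be the set of $\gamma$ for which it decides positively.
\end{proof}

\subsection{The stationary tower}
Let $\eta$ be a Woodin cardinal and let $\bQ=\bQ_{<\eta}$ be the countable stationary tower \cite[\S2.7]{La}. Its conditions are the sets $a\in V_\eta$ that are stationary in $\ctbl(\cup a)$. We have $b\leq a$ if $\cup a\subseteq\cup b$ and $u\cap\cup a\in a$ for all $u\in b$. A generic $G$ yields $j_G:V\to N$, where $N$ is transitive and closed under countable sequences in $V[G]$, and $j_G(\omega_1)=\eta$. Inaccessible cardinals above $\eta$ are fixed by $j_G$. Moreover, $a\in G$ if and only if $j_G[\cup a]\in j_G(a)$. The elements of $N$ have the form $[f]=j_G(f)(j_G[\cup a])$, where $f\in V$ has domain $a\in G$.

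For a countable set $y$ and any set $Z$, put
\begin{align*}
G_y&=\{d\in\bQ\cap y:y\cap\cup d\in d\},\\
Z\langle y\rangle&=\{f(y\cap\cup d):d\in G_y,\ f\in y,\ f:d\to Z\}.
\end{align*}
A countable $X\prec V_\theta$ with $\eta\in X$ is \emph{self-generic} if $G_X$ meets every dense subset of $\bQ$ in $X$. In that case $G_X$ collapses to an $M_X$-generic filter $\bar G$. By \L o\'s's theorem, the map
\begin{equation}\label{eq:real}
[\bar f]\mapsto f(X\cap\cup d)\qquad(d\in G_X,\ f\in X,\ \operatorname{dom}f=d)
\end{equation}
embeds $\Ult(M_X,\bar G)$ elementarily into $V_\theta$. It is the identity on the hereditarily countable sets of $M_X[\bar G]$.

\section{Preserving stationary sets}\label{sec:stat}

In this section and the next, $\eta$ is supercompact, $\theta>\eta$ is inaccessible, and $\bQ=\bQ_{<\eta}$. We start with a version of the argument of Foreman--Magidor--Shelah \cite{FMS} and Woodin \cite{La} for capturing dense sets by end-extensions. The added feature is that the extension also represents a prescribed element of a set $Z$.

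\begin{definition}
Let $D\subseteq\bQ$ and $Z\neq\emptyset$. An inaccessible $\gamma\leq\eta$ is \emph{$(D,Z)$-good} if $Z\in V_\gamma$ and club many countable $X\prec H(\gamma^+)$ have the following property. For every $z\in Z$ there is a countable $X'\prec H(\gamma^+)$ such that, with $y=X'\cap V_\gamma$,
\begin{equation}\label{eq:good}
X\sqsubseteq_\beta X'\text{ for all }\beta\in X\cap\gamma,\qquad G_y\cap D\neq\emptyset,\qquad z\in Z\langle y\rangle.
\end{equation}
\end{definition}

Note that this depends on $D$ only through $D\cap V_\gamma$.

\begin{lemma}\label{lem:good}
If $D\subseteq\bQ$ is dense and $\emptyset\neq Z\in V_\eta$, then unboundedly many $\gamma<\eta$ are $(D,Z)$-good.
\end{lemma}
\begin{proof}
Let $i$ be a $2^\eta$-supercompactness embedding with critical point $\eta$. Since $i(D)\cap V_\eta=D$, it suffices to show that $\eta$ is good. Suppose that the set $c$ of countable $X\prec H(\eta^+)$ without the property is stationary. For $X\in c$ let $z(X)$ be a counterexample.

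There are an inaccessible $\gamma<\eta$ with $Z\in V_\gamma$ and an elementary $\pi:H(\gamma^+)\to H(\eta^+)$ with critical point $\gamma$ such that $c'=\{u\in\ctbl(H(\gamma^+)):\pi[u]\in c\}$ is stationary. Indeed, $\eta$ and $i\rest H(\eta^+)$ witness the $i$-image of this statement. Now $c'\in\bQ$, so there is $d\leq c'$ in $D$. Define $f:d\to Z$ by $f(u)=z(\pi[u\cap H(\gamma^+)])$.

Take a countable $X'\prec H(\eta^+)$ with $\pi,d,f\in X'$ and $X'\cap\cup d\in d$, and put $X=\pi[X'\cap H(\gamma^+)]$. Then $X\in c$, $X\subseteq X'$ and $X\cap V_\eta=X'\cap V_\gamma$. Also $d\in G_{X'}$ and $f(X'\cap\cup d)=z(X)$. So $X'$ shows that $z(X)$ is not a counterexample.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $X\prec V_\theta$ be countable with $\eta\in X$.
\begin{enumerate}
\item If $D,Z,\gamma\in X$, $\gamma$ is $(D,Z)$-good and $z\in Z$, then some countable $X'\prec V_\theta$ satisfies \eqref{eq:good}.
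\item If $\beta\in X\cap\eta$ and $z\in\HC$, then there is a self-generic $X'\prec V_\theta$ with $X\sqsubseteq_\beta X'$ and $z\in\HC\langle X'\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A club witnessing goodness belongs to $X$, so it contains $X\cap H(\gamma^+)$. Let $X''\prec H(\gamma^+)$ be the resulting extension, and put $X'=X(X''\cap V_\gamma)$. Every function $V_\gamma\to V_\gamma$ in $X$ belongs to $X''$. Hence $X'\cap V_\gamma=X''\cap V_\gamma$.

(2) Put $X_0=X$ and $\beta_0=\beta$. At step $n$, choose a dense $D_n\in X_n$, let $\beta_{n+1}$ be the least $(D_n,\HC)$-good ordinal above $\beta_n$, and obtain $X_{n+1}$ from (1). Later steps add nothing to $X_{n+1}\cap V_{\beta_{n+1}}$. With bookkeeping, $\bigcup_nX_n$ is as required.
\end{proof}

Given $Z$ and a limit ordinal $\gamma<\eta$, let $\cD_\gamma$ be the collection of all $D\subseteq\bQ\cap V_\gamma$ such that the $(D,Z)$-good ordinals below $\gamma$ are unbounded in $\gamma$.

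\begin{lemma}\label{lem:master}
Let $\emptyset\neq Z\in V_\eta$, let $S\subseteq\ctbl(Z)$ and $E\subseteq\eta$ be stationary, and let $G\subseteq\bQ$ be generic. Then there is $\gamma\in E$ with $Z\in V_\gamma$ such that
\begin{enumerate}
\item $G$ meets every member of $\cD_\gamma$, and
\item the set $Z_\gamma=\{[f]:d\in G\cap V_\gamma,\ f\in V,\ f:d\to Z\}$ belongs to $j_G(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a\in\bQ$. We find $b\leq a$ that forces the conclusion. Each set $D^\beta=\{d\in\bQ:V_\beta\subseteq\cup d\}$ is dense. By Lemma \ref{lem:good} there is a limit ordinal $\gamma\in E$ such that $a,Z\in V_\gamma$ and $D^\beta\cap V_\gamma\in\cD_\gamma$ for all $\beta<\gamma$. Let $b$ be the set of countable $u\subseteq V_{\gamma+1}$ such that $y=u\cap V_\gamma$ satisfies
\[y\cap\cup a\in a,\qquad G_y\text{ meets every }D\in\cD_\gamma\cap u,\qquad Z\langle y\rangle\in S.\]
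If $b\in G$, then $j_G[V_{\gamma+1}]\in j_G(b)$, and this gives (1) and (2). So it remains to show that $b$ is stationary.

Let $F:V_{\gamma+1}^{<\omega}\to V_{\gamma+1}$. Take a countable $X_0\prec V_\theta$ with $F,\eta,\gamma,Z,a\in X_0$ and $X_0\cap\cup a\in a$, and take $\beta_0\in X_0\cap\gamma$ with $a\in V_{\beta_0}$. Next take a countable $K\prec V_{\theta+\omega}$ with $\theta,X_0\in K$ and $K\cap Z\in S$. Enumerate $K\cap Z$ as $(z_n:n<\omega)$.

Given $X_n\in K$ and $\beta_n\in X_n\cap\gamma$, choose $D_n\in\cD_\gamma\cap X_n$. Let $\beta_{n+1}$ be the least $(D_n,Z)$-good ordinal above $\beta_n$. It lies in $X_n\cap\gamma$. Apply Lemma \ref{lem:lift}(1) inside $K$ to $X_n,D_n,\beta_{n+1},z_n$, obtaining $X_{n+1}\in K$. Put $X=\bigcup_nX_n$ and $y=X\cap V_\gamma$. By bookkeeping we arrange that every member of $\cD_\gamma\cap X$ is some $D_n$.

We have $X_n\sqsubseteq_{\beta_n}X$ for all $n$. Therefore $y\cap\cup a\in a$, $G_y$ meets every $D_n$, and $K\cap Z\subseteq Z\langle y\rangle$. The sets $D^\beta\cap V_\gamma$ ensure that the $\beta_n$ are cofinal in $X\cap\gamma$. So for $d\in G_y$ and $f:d\to Z$ in $y$, we have $f(y\cap\cup d)=f(X_n\cap\cup d)\in K$ for large $n$. Hence $Z\langle y\rangle=K\cap Z\in S$. Thus $X\cap V_{\gamma+1}$ is a member of $b$ closed under $F$.
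\end{proof}

The following consequence is well known (see \cite[\S3.1]{La}).

\begin{corollary}\label{cor:sym}
If $G\subseteq\bQ$ is generic, then $\bR^*=\bR\cap V[G]$ is $\eta$-symmetric, and $V(\bR^*)$ is closed under countable sequences in $V[G]$.
\end{corollary}
\begin{proof}
Let $\dot s$ be a name for an $\omega$-sequence of ordinals, and let $D_n$ be the set of conditions deciding $\dot s(n)$. Put $Z=\{0\}$. Lemma \ref{lem:good} is a $\Pi^1_1$ statement about $V_\eta$. So for stationarily many inaccessible $\gamma$, every dense subset of $\bQ\cap V_\gamma$ is in $\cD_\gamma$, and each $D_n\cap V_\gamma$ is such a set. By Lemma \ref{lem:master}, for one such $\gamma$ the filter $G\cap V_\gamma$ is $V$-generic, and then $\dot s_G\in V[G\cap V_\gamma]$. Both assertions follow, as $\eta=\omega_1^{V[G]}$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $G\subseteq\bQ$ be generic, let $\bR^*=\bR\cap V[G]$, and let $H$ produce $\bR^*$. Suppose that $Z^*,S^*\in V(\bR^*)$ and that $S^*\subseteq\ctbl(Z^*)$ is stationary in $V[H]$.
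\begin{enumerate}
\item $S^*$ is stationary in $V[G]$.
\item If $Z^*=j_G(Z)$ with $Z\in V_\eta$, then $S^*$ meets $j_G(S)$ for every $S\subseteq\ctbl(Z)$ that is stationary in $V$.
\end{enumerate}
In particular, if $Z\in V_\eta$, $S\subseteq\ctbl(Z)$ and $j_G(Z),j_G(S)\in V(\bR^*)$, then $S$ contains or is disjoint from a club in $V$.
\end{theorem}
\begin{proof}
We may assume $Z^*\neq\emptyset$. We prove (1) and (2) together, taking $Z=\{0\}$ and $S=\{Z\}$ if only (1) is at issue. Let $C\in V[G]$ be a club in $\ctbl(Z^*)$. Fix a surjection $F:V_\alpha\times\bR^*\to Z^*$ in $V(\bR^*)$, and a real $r$ such that $F$ and $S^*$ are definable there from $r$ and members of $V$. Let $w$ be a tuple consisting of $\eta$, $\alpha$, $Z$ and $\bQ$-names for $r$, $F$ and $C$. Let $\rho$ be inaccessible with $w\in V_\rho$. All rank initial segments below are those of $V$. Let $\Phi(\gamma,R)$ say:
\begin{quote}
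there is a countable $\sigma\prec V_\rho$ such that $w\in\sigma$, $\sigma\cap V_\eta=V_\gamma$ and $F[(\sigma\cap V_\alpha)\times R]\in S^*$.
\end{quote}
We do not require $\sigma\in V$. Let $E\in V[r]$ be given by Lemma \ref{lem:homog}. Shrink $E$ to consist of ordinals $\gamma=|V_\gamma|$ so large that $r\in\bR^*_{H\rest\gamma}$.

We claim that $E$ is stationary in $V[r]$. Let $C_0\in V[r]$ be a club in $\eta$. In $V[H]$, take a countable elementary substructure $K$ of a large $H(\chi)$ with $H,V_\rho,w,r,F,C_0\in K$ and $K\cap Z^*\in S^*$. Put $\gamma=K\cap\eta$. Then $\gamma\in C_0$, $K\cap\bR=\bR^*_{H\rest\gamma}$, and $K\cap V_\rho$ witnesses $\Phi(\gamma,\bR^*_{H\rest\gamma})$. So $\gamma\in E$.

Since $V[r]$ is a small extension, $E$ has a stationary subset in $V$. Hence some $\gamma\in E$ is as in Lemma \ref{lem:master}. Consider any countable $\sigma\prec V_\rho$ in $V[G]$ with $w\in\sigma$ and $\sigma\cap V_\eta=V_\gamma$. There is one, because $\gamma\in E$. For each dense $D\in\sigma$, Lemma \ref{lem:good} and elementarity give $D\cap V_\gamma\in\cD_\gamma$. So $G$ meets $D\cap\sigma$. It follows that $\sigma[G]\prec V_\rho[G]$ satisfies $\sigma[G]\cap V_\rho=\sigma$ and
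\[\sigma[G]\cap j_G(Z)=Z_\gamma,\qquad \sigma[G]\cap\bR=R_\gamma,\]
where $R_\gamma$ is the set of reals of the form $[f]$ with $f\in V_\gamma$. The point is that $Z_\gamma$ and $R_\gamma$ do not depend on $\sigma$. By Corollary \ref{cor:sym} and the elementarity of $\sigma[G]$, the set $R_\gamma$ is $\gamma$-symmetric and contains $r$.

As $\gamma\in E$, we may therefore choose $\sigma$ to witness $\Phi(\gamma,R_\gamma)$. Then
\[\sigma[G]\cap Z^*=F[(\sigma\cap V_\alpha)\times R_\gamma]\in S^*.\]
This set is in $C$, since $C\in\sigma[G]$. In case (2) it equals $Z_\gamma\in j_G(S)$.

For the last assertion, one of $j_G(S)$ and its complement is stationary in $V[H]$. If $S$ were stationary and costationary, then by (2) that set would meet its own complement.
\end{proof}

\section{Producing universally Baire sets}\label{sec:pos}

The goal of this section is the analogue of Theorem \ref{thm:transfer} for sets of reals. The definitions will also be used in extensions by posets in $V_\eta$. There, $V_\theta$ and the forcing relation are still those of the ground model.

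\begin{definition}
A \emph{position} is a triple $p=(X,\beta,g)$ such that $X\prec V_\theta$ is countable, $\eta\in X$, $\beta\in X\cap\eta$ is a limit ordinal, and $g$ is a filter on $X\cap\Col(\omega,{<}\beta)$ that meets every dense subset of $\Col(\omega,{<}\beta)$ in $X$. A position $(X',\beta',g')$ \emph{extends} $p$ if
\[X'=X(X'\cap V_\eta),\qquad X\sqsubseteq_{\beta+1}X',\qquad\beta\leq\beta',\qquad g\subseteq g'.\]
If $\dot x\in X$ is a $\Col(\omega,{<}\beta)$-name for a function from $\omega$ or $\omega^{<\omega}$ to the ordinals, then $\dot x_g$ is the function whose values are decided by the conditions in $g$. We say that $p$ \emph{names} $\dot x_g$.
\end{definition}

Thus $\bar g$ is generic over $M_X$, and the reals named by $p$ are those of $M_X[\bar g]$.

\begin{lemma}\label{lem:dense}
In any extension by a poset in $V_\eta$, let $p=(X,\beta,g)$ be a position, let $x$ be a real, and let $D\in X$ be dense in $\Col(\omega,{<}\eta)$. Then $p$ has an extension $(X',\beta',g')$ that names $x$ and satisfies $g'\cap D\neq\emptyset$.
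\end{lemma}
\begin{proof}
By \eqref{eq:end} for a normal measure on $\eta$, we may assume that some $\beta_1\in X\cap\eta$ exceeds $\beta$ and the rank of the poset. Let $\delta\in X$ be a Woodin cardinal between $\beta_1$ and $\eta$. Lemma \ref{lem:neeman} gives $X'$ such that $X\sqsubseteq_{\beta_1}X'$ and $x,\bar g$ lie in one $\Col(\omega,\bar\delta)$-extension of $M_{X'}$. We may replace $X'$ by $X(X'\cap V_\eta)$. Now $\bar g$ is generic over $M_{X'}$, and $x$ is generic over $M_{X'}[\bar g]$ for a poset of size at most $\bar\delta$. By the universality of the collapse, some extension $(X',\delta+\omega,g'')$ of $p$ names $x$. Some $q\in D\cap X'$ has its restriction to $\delta+\omega$ in $g''$. Enlarge the last two coordinates so as to include $q$.
\end{proof}

\begin{definition}\label{def:fix}
Let $p=(X,\beta,g)$ be a position and let $\tau\in X$ be a $\Col(\omega,{<}\eta)$-name for a set of reals. Then $p$ \emph{accepts} $x$ for $\tau$ if $x=\dot x_g$ for a name $\dot x$ as above such that some $q\in g$ forces $\dot x\in\tau$. It \emph{rejects} $x$ if the same holds with $\dot x\notin\tau$. The pair $(p,\tau)$ \emph{fixes} $A\subseteq\bR$ if every real accepted by an extension of $p$ is in $A$, and every real rejected by an extension of $p$ is outside $A$.
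\end{definition}

The next lemma uses genericity iterations in the manner of Steel \cite{St07}.

\begin{lemma}\label{lem:fix}
If in $V$ some pair $(p,\tau)$ fixes $A$, then $A$ is uB.
\end{lemma}
\begin{proof}
Let $T_0$ be the tree of attempts to build a real $x$ together with an enumeration of an extension of $p$ that accepts $x$. Let $T_1$ be the same for rejection. Each requirement on the enumeration has the form ``for all $n$ there is $m$'', followed by a ground model condition on finitely many entries. So we can let the trees supply the witnesses, and their projections have the intended meaning in all generic extensions.

By two applications of Lemma \ref{lem:dense}, the projections cover the reals in every extension by a poset in $V_\eta$. In $V$ they are $A$ and its complement, so they are always disjoint. Thus $A$ is $\chi$-uB for all $\chi<\eta$.
\end{proof}

\begin{theorem}\label{thm:ub}
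Let $A\subseteq\bR$, let $G\subseteq\bQ$ be generic and let $\bR^*=\bR\cap V[G]$. If $j_G(A)\in V(\bR^*)$, then $A$ is uB.
\end{theorem}
\begin{proof}
Let $H$ produce $\bR^*$. For some $\beta_0<\eta$, the set $j_G(A)$ is definable in $V(\bR^*)$ from $H\rest\beta_0$ and members of $V$. This gives a name $\tau$ such that $\tau_{H'}=j_G(A)$ whenever $H'\supseteq H\rest\beta_0$ produces $\bR^*$. The filter $H\rest\beta_0$ is hereditarily countable in $V[G]$, so it equals some $[f]$. The following holds in $V[G]$.
\begin{itemize}
\item[$(*)$] $[f]$ is $V$-generic for $\Col(\omega,{<}\beta_0)$. Suppose that $\beta_0\leq\beta<\eta$, $g\supseteq[f]$ is $V$-generic for $\Col(\omega,{<}\beta)$, $\dot x$ is a $\Col(\omega,{<}\beta)$-name for a real, and $q\in g$ decides $\dot x\in\tau$. Then $q\Vdash\dot x\in\tau$ if and only if $\dot x_g\in j_G(A)$.
\end{itemize}
Let $a\in G$ force $(*)$. We may assume that $f$ has domain $a$. By Lemma \ref{lem:lift}(2) there is a self-generic $X\prec V_\theta$ with $A,\tau,\beta_0,f\in X$ and $a\in G_X$. By \eqref{eq:real}, $g_0=f(X\cap\cup a)$ is $M_X$-generic for $\Col(\omega,{<}\bar\beta_0)$. Choose a position $p=(X,\beta,g)$ with $\beta>\beta_0$, $a\in V_\beta$ and $\bar g\supseteq g_0$. By Lemma \ref{lem:fix}, it suffices to show that $(p,\tau)$ fixes $A$.

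Let $(X',\beta',g')$ extend $p$ and accept $x$. By Lemma \ref{lem:lift}(2) there is a self-generic $X''$ with $X'\sqsubseteq_{\beta'+1}X''$ and $\bar g'\in\HC\langle X''\rangle$. Let $\bar G$ be the collapse of $G_{X''}$. Then $\bar g'$ is generic over $M_{X''}$, and by \eqref{eq:real} it belongs to $M_{X''}[\bar G]$. Since $X''\cap\cup a=X\cap\cup a$, we have $\bar a\in\bar G$ and $[\bar f]=g_0\subseteq\bar g'$. Applying $(*)$ in $M_{X''}[\bar G]$ gives $x\in j_{\bar G}(\bar A)$. The map \eqref{eq:real} fixes $x$ and sends $j_{\bar G}(\bar A)$ to $A$. So $x\in A$. The argument for rejection is the same.
\end{proof}

\section{Catching universally Baire sets}\label{sec:catch}

From now on, $\kappa$ and $h\subseteq\bP$ are as in Theorem \ref{thm:A}. The results of this section are versions of the UB-Capturing Principle \cite[Theorem 4.10]{MS} and of Woodin's Tower Sealing (see \cite[\S3.4]{La} and \cite{ST}). We prove them in the form that we need.

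\begin{notation}\label{not:setup}
Suppose that finitely many further generics $l$ over $V[h]$ are given, the trivial one among them. Choose an inaccessible $\lambda>\kappa$ such that the following holds for each $l$. The poset for $h*l$ and its set $\cU$ from Lemma \ref{lem:univ} lie in $V_\lambda$, and in $V[h*l]$ every set of reals that is $\chi$-uB for all $\chi<\lambda$ is uB. Let $j:V\to M$ be the ultrapower by a normal fine measure on $\wp_\kappa(\lambda)$, and put
\[\eta=j(\kappa),\qquad\theta=j(\lambda),\qquad W=M[h].\]
Each $W[l]$ is closed under $\lambda$-sequences in $V[h*l]$. In $W$, the cardinal $\eta$ is supercompact and there is a proper class of Woodin cardinals. We apply Sections \ref{sec:stat} and \ref{sec:pos} with $W$ as the ground model, and we write $W_\alpha$ for $(V_\alpha)^W$. Let $I$ be the class of inaccessible cardinals of $V$ above $\theta$. They are fixed by $j$.
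\end{notation}

\begin{lemma}\label{lem:same}
$W[l]$ and $V[h*l]$ have the same uB sets of reals. Each of them has the form $(j\circ e)^{-1}j(\cU)_{h*l}$, where $\cU\in V_\lambda$ is uB and $e\in W[l]$.
\end{lemma}
\begin{proof}
A uB set of $W[l]$ is uB in $V[h*l]$ by the choice of $\lambda$. A uB set of $V[h*l]$ has the form $e^{-1}\cU_{h*l}$. By \eqref{eq:tree} it equals $(j\circ e)^{-1}j(\cU)_{h*l}$, which is uB in $W[l]$.
\end{proof}

Let $\cH$ be the class of all $\tau_h$, where $\tau$ is a $\bP$-name of the form $j(f)(\bP)$ and $f\in V$ has domain $V_\kappa$. Then $\cH\prec W$, and $\cH$ contains $h$ and $\rng(j)$. The set $\cH_\theta=\cH\cap W_\theta\prec W_\theta$ belongs to $W$, because $j\rest V_\lambda\in M$. The elements of $\cH\cap H(\eta^+)^W$ come from functions $f:V_\kappa\to H(\kappa^+)$. There are only $2^\kappa$ such functions in $V$, so this set is countable in $W$. Fix in $W$ a countable $X_0\prec\cH_\theta$ that includes it. A function in $W$ from $W_\eta$ to $H(\eta^+)^W$ is itself an element of $H(\eta^+)^W$. Hence for every $y\subseteq W_\eta$, in any outer model,
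\begin{equation}\label{eq:full}
X_0(y)\cap H(\eta^+)^W=\cH_\theta(y)\cap H(\eta^+)^W=\cH(y)\cap H(\eta^+)^W.
\end{equation}

\begin{definition}
A set is \emph{full} if it equals $X_0(y)$ for a countable $y\subseteq W_\eta$. In $W[l]$, a set $X$ \emph{catches} $A\subseteq\bR$ if $A=e^{-1}\cU_l$ for some $\nu<\eta$, some $\cU\in X$ that is a uB subset of $\nu^\omega$ in $W$, and some $e:\omega^{<\omega}\to X\cap\nu$.
\end{definition}

\begin{lemma}\label{lem:catch}
In $W[l]$, let $X$ be full and let $A\subseteq\bR$ be uB. Then there is a full $X'$ that catches $A$ and satisfies $X\sqsubseteq_\beta X'$ for all $\beta\in X\cap\eta$.
\end{lemma}
\begin{proof}
Write $X=X_0(y)$. By Lemma \ref{lem:same}, $A=e^{-1}\cU_l$, where $\cU\in\cH_\theta$ is a uB subset of $\nu^\omega$ in $W$, $\nu\in\cH_\theta$ and $\rng(e)\subseteq\cH_\theta$. We may assume $\nu\geq\eta$. Take a countable $X_1\prec\cH_\theta(y)$ that includes $X\cup\rng(e)\cup\{\cU,\nu\}$. By \eqref{eq:full}, $X_1\cap W_\eta=X\cap W_\eta$.

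Let $U\in X_1$ be an $\eta$-complete fine measure on $\wp_\eta(\nu)$ in $W$. Take $s\in\bigcap(U\cap X_1)$ and put $X_2=X_1(\{s\})$. By fineness, $\rng(e)\subseteq s$. Let $\pi:\nu'\to s$ be the increasing enumeration of $s$, so $\nu'<\eta$. The set $\cU'=\{d\in(\nu')^\omega:\pi\circ d\in\cU\}$ is uB in $W$ and lies in $X_2\cap W_\eta$. The function $e'=\pi^{-1}\circ e$ takes values in $X_2\cap\nu'$, and $A=(e')^{-1}\cU'_l$. By \eqref{eq:end}, $X'=X_0(X_2\cap W_\eta)$ is as required.
\end{proof}

\begin{corollary}\label{cor:ts}
Let $G$ be $W$-generic for $\bQ_{<\eta}^W$, and let $H$ produce $\bR^*=\bR\cap W[G]$. Then $j_G((\uB)^W)=(\uB)^{W[H]}$, and $j_G(A)=A_H$ for all $A\in(\uB)^W$.
\end{corollary}
\begin{proof}
The second assertion follows from \eqref{eq:tree}. By Lemma \ref{lem:univ} and Corollary \ref{cor:sym}, the uB sets of $W[H]$ are the sets $e^{-1}\cU_G$ with $\cU$ uB in $W$ and $e\in W[G]$. By \eqref{eq:tree},
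\begin{equation}\label{eq:push}
e^{-1}\cU_G=(j_G\circ e)^{-1}j_G(\cU),
\end{equation}
and the right side belongs to $j_G(\uB)$.

For the converse, work in $W$ and let $a\in\bQ_{<\eta}$ and $f:a\to\uB$. Let $b$ be the set of countable $u\subseteq W_\eta$ such that $u\cap\cup a\in a$ and $u$ catches $f(u\cap\cup a)$. Club many $y$ satisfy $X_0(y)\cap W_\eta=y$. So there is a full $X$ with $a,f\in X$ and $X\cap\cup a\in a$. Lemma \ref{lem:catch} gives $X'\supseteq X$ with $X'\cap W_\eta\in b$. Since $b\in X'\prec W_\theta$, the set $b$ is stationary. As $\eta$ is measurable, $b\cap\ctbl(W_\gamma)$ is stationary for some $\gamma<\eta$ with $a\in W_\gamma$. This condition extends $a$ and forces that $j_G[W_\gamma]$ catches $[f]$ in the generic ultrapower. So it forces that $[f]$ has the form \eqref{eq:push}.
\end{proof}

\section{A proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:A}

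We keep Notation \ref{not:setup}. The following theorem is the core of the proof.

\begin{theorem}\label{thm:core}
Let $G$ and $H$ be as in Corollary \ref{cor:ts}. Then $j_G$ restricts to an elementary embedding $\Ch^W\to\Ch^{W[H]}$. In $W$, the club filters measure $\Ch$ and $\wp(\bR)\cap\Ch=\uB$.
\end{theorem}
\begin{proof}
Write $j_G:W\to N$. By the facts on the L\'evy collapse in Section \ref{sec:prelim}, each level of $\Ch^{W[H]}$ belongs to $W(\bR^*)$.

\begin{claim*}
Suppose that in $W$ the club filters measure $\Ch_\xi$ for all $\xi<\alpha$. Then $\Ch^N_\xi=\Ch_\xi^{W[H]}$ for all $\xi\leq j_G(\alpha)$. For $\xi<j_G(\alpha)$, the predicates $\cC^N$ and $\cC^{W[H]}$ agree on this set.
\end{claim*}
\begin{proof}
We use induction on $\xi$. The case $\xi=0$ is Corollary \ref{cor:ts}, and limit steps are trivial. Suppose that the levels agree at $\xi<j_G(\alpha)$. Let $Z^*$ and $S^*\subseteq\ctbl(Z^*)$ belong to that level. By elementarity, one of $S^*$ and its complement is disjoint from a club of $N$. Since $N$ is closed under countable sequences, that set is nonstationary in $W[G]$. By Theorem \ref{thm:transfer}(1) it is nonstationary in $W[H]$. So the predicates agree. Moreover, $N$, $W[G]$, $W(\bR^*)$ and $W[H]$ contain the same countable subsets of the level. Hence the levels agree at $\xi+1$.
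\end{proof}

Suppose that in $W$ the club filters fail to measure some $\Ch_\alpha$, and take $\alpha$ least. The existence of such an $\alpha$ is a $\Sigma_2$ statement about the parameter $\uB\in W_\eta$, so $\alpha<\eta$. Let $Z,S\in\Ch_\alpha$ witness the failure. By the claim, $j_G(Z)$ and $j_G(S)$ lie in $W(\bR^*)$. This contradicts the last assertion of Theorem \ref{thm:transfer}.

So the club filters measure $\Ch^W$, and the claim applies to every $\alpha$. Thus $\Ch^N$ and $\Ch^{W[H]}$ are the same structure, which gives the embedding. Finally, if $A\in\Ch^W$ is a set of reals, then $j_G(A)\in W(\bR^*)$. By Theorem \ref{thm:ub}, $A$ is uB.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) The model $W$ is closed under countable sequences in $V[h]$, and it has the same uB sets of reals. So clubs of $W$ are clubs of $V[h]$. Since the club filters of $W$ measure $\Ch^W$, induction on the levels gives $\Ch^{V[h]}=\Ch^W$, with the same predicate $\cC$. Now apply Theorems \ref{thm:core} and \ref{thm:msw}(2). For $Z\in\Ch$, the filter $\cC(Z)\cap\Ch$ belongs to $\Ch$ and is there a countably complete, normal, fine ultrafilter.

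(2) Apply Notation \ref{not:setup} with $h'$ among the further generics. The same $j$ then serves with $h*h'$ in the role of $h$. So Theorem \ref{thm:core} applies to both $W$ and $W'=W[h']$. Let $\vec\xi\in I^{<\omega}$. By Theorem \ref{thm:core}, Corollary \ref{cor:ts} and homogeneity, $\Ch^W\models\varphi[A,\vec\xi\,]$ if and only if $\Col(\omega,{<}\eta)$ forces over $W$ that $\Ch\models\varphi[A_{\dot H},\vec\xi\,]$. The same holds for $W'$ and $A_{h'}$. A $\Col(\omega,{<}\eta)$-extension of $W'$ is also one of $W$. Therefore
\begin{equation}\label{eq:types}
\Ch^{V[h]}\models\varphi[A,\vec\xi\,]\iff\Ch^{V[h*h']}\models\varphi[A_{h'},\vec\xi\,].
\end{equation}

(3) The model $W[H]$ of Theorem \ref{thm:core} is a $\Col(\omega,{<}\eta)$-extension of $M$. So for each sentence $\varphi$ true in $\Ch^{V[h]}$, the poset $\Col(\omega,{<}\eta)$ forces over $M$ that $\Ch\models\varphi$. By the elementarity of $j$, $\Col(\omega,{<}\kappa)$ forces this over $V$. The assertions in (1) are expressible by sentences in the language of $\Ch$.
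\end{proof}

Embeddings are obtained from \eqref{eq:types} by the usual hull argument.

\begin{lemma}\label{lem:hull}
Let $P$ be a transitive set, $B\subseteq\wp(P)$ and $N=L(P)[B]$, with a predicate for $B$. Let $P'$, $B'$, $N'$ be of the same kind. Suppose that $\pi:P\to P'$ satisfies
\[N\models\varphi[P,\vec z,\vec\xi\,]\iff N'\models\varphi[P',\pi(\vec z),\vec\xi\,]\]
for all $\varphi$, $\vec z\in P^{<\omega}$ and $\vec\xi\in I^{<\omega}$. Then $\pi$ extends to an elementary embedding $N\to N'$.
\end{lemma}
\begin{proof}
Let $J$ be the class of sets definable in some $L_\xi(P)[B]$, where $\xi\in I$, from $P$ and members of $P\cup(I\cap\xi)$. Every element of $N$ is definable in a level of $N$ from $P$, members of $P$ and ordinals. Minimizing the ordinals shows that $J\prec_{\Sigma_1}N$. The transitive collapse of $J$ moves neither members nor subsets of $P$, so by condensation it maps $J$ onto $N$. Thus $J\models\ZF$, and since $J$ is cofinal in $N$, we get $J\prec N$. By hypothesis, applying $\pi$ to the parameters defines an elementary map $J\to N'$. Compose it with the inverse of the collapse.
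\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The model $L(\uB,\bR)[\cC^\infty]$ is definable in $\Ch$. So the last sentence of the theorem follows from Theorems \ref{thm:A}(1) and \ref{thm:msw}(2). The model equals $L(P)[\cC^\infty]$ for $P=\Ch_0\cup\ctbl(\uB)$, and each member of $P$ is definably coded by a single uB set. Hence \eqref{eq:types} extends $A\mapsto A_{h'}$ to a map as in Lemma \ref{lem:hull}.
\end{proof}

\begin{corollary}\label{cor:levels}
If $\Ch_\alpha^{V[h]}$ is countable in $V[h*h']$, then $V[h*h']$ contains, for some $\alpha'$, an elementary embedding $(\Ch_\alpha,\in,\cC)^{V[h]}\to(\Ch_{\alpha'},\in,\cC)^{V[h*h']}$ that extends $A\mapsto A_{h'}$.
\end{corollary}
\begin{proof}
Let $W'=W[h']$. The map $j_G\rest\Ch_\alpha^W$ is countable in $W[G]$, so it lies in $W[H]$. By homogeneity, every $\Col(\omega,{<}\eta)$-extension of $W$ contains an embedding of $\Ch^W_\alpha$ into a level of its $\Ch$ that moves uB sets to their interpretations. So the same is true of $W'$. The existence of such an embedding is a statement in $\Ch$ about a real that codes the domain and a countable sequence of uB sets. By Theorem \ref{thm:core} for $W'$, it holds in $\Ch^{W'}$.
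\end{proof}

\section{A proof of Theorem \ref{thm:C}}\label{sec:C}

We first represent $\cA^\infty$ in the L\'evy collapse of a limit of hulls. This follows the derived model representation and the resurrection argument of \cite[Sections 6 and 10]{MS}. The new step is to show that each member of $\cA^\infty$ is fixed by a single position, and that this position interprets it in the larger universe.

Fix $h'$, and let $k$ be generic over $V[h*h']$ for a collapse that makes $\uB_{h*h'}$ countable. Apply Notation \ref{not:setup} with the further generics $h'$ and $h'*k$. Put
\[W^0=W,\qquad W^1=W[h'],\qquad W^2=W[h'*k].\]
Let $\bR_i$ and $\Gamma_i$ be the reals and the uB sets of reals of $W^i$. For a uB set $\cU$ of $W$, let $\cU^i$ be its interpretation in $W^i$. Put $\cA_0=\cA^\infty_h$ and $\cA_1=\cA^\infty_{h*h'}$. For $i\leq1$, the set $\cA_i$ equals $\cA(\sigma_i)^{W^2}$, where $\sigma_i$ consists of the interpretations in $W^2$ of the members of $\Gamma_i$. All positions below are taken over the ground model $W$ and have a full first coordinate. Extension preserves fullness.

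\subsection{Chains}

\begin{definition}
An \emph{$i$-chain} is a sequence of positions $p_n=(X^n,\beta_n,g_n)$ of $W^i$, each extending the previous one, such that the following holds for $X=\bigcup_nX^n$ and $H=\bigcup_ng_n$.
\begin{enumerate}
\item $H$ meets every dense subset of $\Col(\omega,{<}\eta)$ in $X$.
\item Every member of $\bR_i$ is named by some $p_n$.
\item Every member of $\Gamma_i$ is caught by some $X^n$.
\end{enumerate}
The \emph{model} of the chain is $Q[\bar H]$, where $Q$ is the transitive collapse of $\cH(X\cap W_\eta)\prec W$ and $\bar H$ is the image of $H$.
\end{definition}

By Lemmas \ref{lem:dense} and \ref{lem:catch}, every position of $W^i$ begins an $i$-chain in any extension in which $\Gamma_i$ is countable. For $i\leq1$ we can find the chain in $W^2$. By \eqref{eq:full}, $\bar H$ is generic over $Q$. The model $Q$ is a proper class, and the collapse fixes each $\xi\in I$, because $j[\xi]\subseteq\cH\cap\xi$.

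\begin{lemma}\label{lem:chain}
The model of an $i$-chain has $\bR_i$ as its reals and $\Gamma_i$ as its uB sets of reals. Suppose that $\cU\subseteq\nu^\omega$ is uB in $W$, that $\dot e$ is a $\Col(\omega,{<}\beta_n)$-name for a map $\omega^{<\omega}\to\nu$, and that $\cU,\dot e\in X^n\cap W_\eta$. Then the set that the collapses of $\dot e$ and $\cU$ define in $Q[\bar H]$ is $(\dot e_{g_n})^{-1}\cU^i$.
\end{lemma}
\begin{proof}
The reals of $Q[\bar H]$ are those named along the chain, so they form $\bR_i$. The last assertion is \eqref{eq:tree} for the embedding $Q\to W$. By Lemma \ref{lem:univ} and the chain condition, each uB set of $Q[\bar H]$ comes from such a pair $\cU,\dot e$, and so belongs to $\Gamma_i$. Conversely, let $X^n$ catch $A$ by means of $\cU\subseteq\nu^\omega$ and $e$. The set $X\cap\nu$ equals $X^m\cap\nu$ for large $m$. So the pointwise collapse of $e$ is hereditarily countable in $W^i$, and hence belongs to $Q[\bar H]$. It follows that $A$ is uB there.
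\end{proof}

Fix a normal measure $U\in X_0$ on $\eta$, with ultrapower map $i_U$. Define a $\Col(\omega,{<}\eta)$-name $\dot\cA\in\cH$ as follows. Given a $W$-generic $H$, extend it to a generic $H'\subseteq\Col(\omega,{<}i_U(\eta))$. Let $\dot\cA_H$ be $\cA(\sigma)$ as computed in $\Ult(W,U)[H']$, where
\[\sigma=\{e^{-1}\cU_{H'}:\cU\in W_\eta\text{ is uB},\ e\in W_\eta[H]\}.\]
By homogeneity, this set does not depend on $H'$ and lies in $\Ult(W,U)[H]$. For a name $\tau\in\cH(X\cap W_\eta)$, the \emph{value} of $\tau$ in the model of a chain is $\bar\tau_{\bar H}$.

\begin{lemma}\label{lem:correct}
If $i\leq1$ and an $i$-chain belongs to $W^2$, then the value of $\dot\cA$ in its model is $\cA_i$.
\end{lemma}
\begin{proof}
Let $\cA^*$ be the value, and put $y=X\cap W_\eta$. Take $\gamma\in\bigcap(U\cap X)$. By \eqref{eq:full}, the transitive collapse of $\cH(y\cup\{\gamma\})$ is $Q'=\Ult(Q,\bar U)$, and $\gamma$ collapses to $\bar\eta$. Hence $(X(\{\gamma\}),\gamma,H)$ is a position of $W^2$. Continue it to a $2$-chain, with model $Q''[\bar H'']$.

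This continuation adds no elements of $W_{\gamma+1}$. So the natural embedding $Q'\to Q''$ has critical point above $(2^{\bar\eta})^{Q'}$, and its lift $Q'[\bar H]\to Q''[\bar H]$ fixes $\cA^*$. By elementarity, $\cA^*$ is $\cA(\sigma)$ as computed in $Q''[\bar H'']$, where $\sigma$ is obtained from the collapses of the pairs $\cU,\dot e\in y$. Applying Lemma \ref{lem:chain} to both chains gives $\sigma=\sigma_i$. It also shows that the model $L(\uB,\bR)$ of $Q''[\bar H'']$ is $L(\Gamma_2,\bR_2)$. Therefore $\cA^*=\cA(\sigma_i)^{W^2}=\cA_i$.
\end{proof}

\subsection{Interpreting subsets of $\uB$}

We extend Definition \ref{def:fix} to names $\tau\in X$ for subsets of $\uB$. In $W^i$, a position $(X,\beta,g)$ \emph{accepts} $B\in\Gamma_i$ for $\tau$ if $X\cap W_\eta$ contains a uB set $\cU$ and a $\Col(\omega,{<}\beta)$-name $\dot e$ such that $B=(\dot e_g)^{-1}\cU^i$ and some $q\in g$ forces $\dot e^{-1}\cU_{\dot H}\in\tau$. \emph{Rejecting} $B$ and \emph{fixing} a set $Y\subseteq\Gamma_i$ in $W^i$ are defined as before.

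By Lemma \ref{lem:chain}, along an $i$-chain each member of the value of $\tau$ is eventually accepted and never rejected, and each other member of $\Gamma_i$ is eventually rejected and never accepted. In particular, if $(p,\tau)$ fixes $Y$ in $W^i$, then $\tau$ has value $Y$ for every $i$-chain through $p$. The same remarks apply to sets of reals.

\begin{lemma}\label{lem:stab}
Let $Y\in L(\cA_0)$ be a subset of $\Gamma_0$ or of $\bR_0$. Every position of $W^0$ has an extension $p\in W^0$ such that $(p,\tau)$ fixes $Y$ in $W^0$ for some $\tau$.
\end{lemma}
\begin{proof}
Suppose that some position has no such extension. In $W^2$, build a $0$-chain from it with the following additional bookkeeping. For each name $\tau$ of the relevant kind that appears, pass to an extension that accepts a nonmember of $Y$ or rejects a member of $Y$ for $\tau$. Then no such name in $X$ has value $Y$. After the L\'evy collapse, $\uB$ has size $\eta$, so every subset of $\uB$ or of $\bR$ has a name in $H(\eta^+)$. By \eqref{eq:full}, it follows that $Y\notin Q[\bar H]$. But Lemma \ref{lem:correct} gives $L(\cA_0)\subseteq Q[\bar H]$.
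\end{proof}

Say that two pairs $(p_1,\tau_1),(p_2,\tau_2)\in W^0$ \emph{conflict in $W^i$} if, in $W^i$, some $B\in\Gamma_i$ is accepted for $\tau_1$ by an extension of $p_1$ and rejected for $\tau_2$ by an extension of $p_2$.

\begin{lemma}\label{lem:conflict}
Pairs that conflict in $W^1$ conflict in $W^0$.
\end{lemma}
\begin{proof}
Work in $W$, and let $\bP'$ be the poset for $h'$. Take a condition $s\in\bP'$ that forces the conflict, with names for the two extensions and for the witnessing maps $e_1,e_2$. We may assume that $s$ decides the witnessing sets $\cU_1,\cU_2$. Let $\theta'>\theta$ be inaccessible and let $K\prec W_{\theta'}$ be countable and contain all these objects. Let $l\subseteq\bP'\cap K$ be a filter that contains $s$ and meets all dense sets in $K$.

Evaluate the names in $M_K[\bar l]$ and apply the inverse collapse pointwise. This gives positions of $W$ that extend $p_1$ and $p_2$. The first accepts a set $e_1^{-1}\cU_1$ for $\tau_1$, and the second rejects a set $e_2^{-1}\cU_2$ for $\tau_2$. It remains to check that these two sets are equal (compare \cite[Lemma 3.4]{MS}).

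Let $x$ be a real. Apply Lemma \ref{lem:neeman} with some $\beta\in K$ above the rank of $\wp(\bP')$. We obtain $K'\supseteq K$ such that $l$ is still generic over $K'$ and $x$ lies in a generic extension of $M_{K'}[\bar l]$. Since $s\in l$, the two uB sets are equal in $M_{K'}[\bar l]$. Hence their interpretations are equal in that extension. By \eqref{eq:tree} for the embedding $M_{K'}\to W_{\theta'}$, we have $x\in e_1^{-1}\cU_1$ if and only if $x\in e_2^{-1}\cU_2$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:C}}

\begin{proof}
By Lemmas \ref{lem:stab} and \ref{lem:fix}, every set of reals in $L(\cA_0)$ belongs to $\Gamma_0$. Also $\Gamma_0\in\cA_0$. So the first assertion follows from Theorem \ref{thm:msw}(2).

Given $Y\in\cA_0$, take a pair $(p,\tau)$ that fixes $Y$ in $W^0$, and put
\[\pi(Y)=\{B\in\Gamma_1:\text{in $W^1$, some extension of $p$ accepts $B$ for $\tau$}\}.\]
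Two pairs that fix $Y$, whether distinct or not, do not conflict in $W^0$. By Lemma \ref{lem:conflict} they do not conflict in $W^1$. Every $B\in\Gamma_1$ is accepted or rejected by some extension of $p$, because $p$ begins a $1$-chain. It follows that $\pi(Y)$ does not depend on the choice of the pair, and that $(p,\tau)$ fixes $\pi(Y)$ in $W^1$. The map $\pi$ is defined in $W^1$.

Let $Y_1,\dots,Y_n\in\cA_0$, let $\vec\xi\in I^{<\omega}$, and let $\varphi$ be a formula. By Lemma \ref{lem:stab} there are a single position $p=(X,\beta,g)\in W^0$ and names $\tau_m$ such that $(p,\tau_m)$ fixes $Y_m$ for each $m$. The set of conditions that decide
\[L(\dot\cA)\models\varphi[\dot\cA,\tau_1,\dots,\tau_n,\vec\xi\,]\]
belongs to $\cH(X\cap W_\eta)$, and hence to $X$ by \eqref{eq:full}. After extending $p$ in $W^0$, we may assume that a condition in $g$ decides this statement.

In $W^2$, choose a $0$-chain and a $1$-chain through $p$. In the model of the first, the values of $\dot\cA$ and $\tau_m$ are $\cA_0$ and $Y_m$. In the model of the second, they are $\cA_1$ and $\pi(Y_m)$. Both models obey the decision made by $g$, and both collapses fix $\vec\xi$. Therefore
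\[L(\cA_0)\models\varphi[\cA_0,Y_1,\dots,Y_n,\vec\xi\,]\iff L(\cA_1)\models\varphi[\cA_1,\pi(Y_1),\dots,\pi(Y_n),\vec\xi\,].\]
Here $\pi(Y_m)\in\cA_1$, by the same argument applied to the statement $\tau_m\in\dot\cA$.

Next let $A\in\Gamma_0$. By Lemma \ref{lem:chain}, some position $(X,\beta,g)$ of $W^0$ contains $\cU,\dot e$ with $A=(\dot e_g)^{-1}\cU$. Let $\tau$ be the name for $\{\dot e^{-1}\cU_{\dot H}\}$. Its value is $\{A\}$ for every $0$-chain through this position, and $\{A_{h'}\}$ for every $1$-chain through it. Since every extension of the position can be continued to a chain, the pair fixes $\{A\}$ in $W^0$, and $\pi(\{A\})=\{A_{h'}\}$.

Every element of the transitive closure $P$ of $\{\cA_0\}$ is definable from $\cA_0$ and a member of $\cA_0$. So $\pi$ extends to a map on $P$ as in Lemma \ref{lem:hull}, with $B=\emptyset$. Applying that lemma in $V[h*h']$ gives an elementary embedding $L(\cA_0)\to L(\cA_1)$ that sends each $A\in\Gamma_0$ to $A_{h'}$.
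\end{proof}

\end{document}
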